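\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Inverse cavity scattering with finitely many waves]{Uniqueness of an inverse cavity scattering problem for the biharmonic wave equation with finitely many incident waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the recovery of a clamped cavity in an infinite thin plate at one arbitrary wavenumber. The known uniqueness theorems use infinitely many incident waves. We prove that the far-field patterns of any $N$ distinct plane waves suffice, where $N$ depends only on the wavenumber and on a priori bounds for the boundary. Within the class of analytic cavities no bounds are needed: two plane waves suffice for all but countably many second directions, and a connected cavity is determined by the single far-field pattern of a generic superposition of two plane waves. One arbitrary plane wave suffices within the class of nowhere analytic cavities. The main tool is a maximum principle for the evanescent part of the field. Finally, we show that phaseless near-field data from two point sources, the second outside a countable set, determine a cavity of any size.
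\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The time-harmonic bending of a thin elastic plate is described by the biharmonic wave equation. Bending waves are used to inspect plates for defects, and an experiment supplies only a limited number of incident waves. This paper asks how many of them are needed to identify a clamped cavity.

For sound-soft acoustic obstacles the question goes back to Schiffer; see \cite[Section 5.1]{CK}. Colton and Sleeman \cite{CS} proved that finitely many plane waves suffice under a bound on the size of the obstacle, and Gintides \cite{Gin} improved the count. Uniqueness with one wave is known locally \cite{SU}, for polyhedra \cite{AR}, and for nowhere analytic boundaries \cite{HNS}. A fixed pair of obstacles is almost surely distinguished by one random plane wave \cite{Liu}. In the recent single-measurement theorem of \cite{LLO}, the input is likewise allowed to depend on both configurations.

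For phaseless near-field data, a common way to recover the phase is to superpose two incident waves \cite{XZZ}. For a plane wave, the phase can also be read from the modulus of the total field at large distances \cite{Nov}.

For plates, uniqueness from multistatic near-field data was proved in \cite{BR}. Dong and Li \cite[Theorems 4.5 and 4.7]{DL} obtained uniqueness for a clamped cavity from the far-field patterns of all plane waves, and from phaseless data generated by an open set of point sources and their superpositions with a fixed source. Further uniqueness theorems in two and three dimensions are given in \cite{WY}. Factorization and monotonicity characterizations based on the full far-field operator are proved in \cite{ZGWS}. Cheng and Xu \cite{CX} removed the superpositions from the phaseless problem and allowed other boundary conditions, using all plane waves or an open set of sources. Each of these results requires infinitely many incident waves. The extended sampling method of \cite{HLO} uses one wave, but it only locates the cavity approximately. To our knowledge, no uniqueness theorem with finitely many far-field patterns is available for clamped cavities.

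The acoustic arguments do not carry over, because the far-field pattern does not see the evanescent part of a biharmonic wave. Two cavities with the same pattern need not have the same total field, so one does not obtain an eigenfunction in the region between them. We use instead that the difference of the two fields is purely evanescent and obeys a maximum principle. This forces the modulus of one total field to have a nonzero critical value inside the other cavity. Such critical values can be excluded near the boundary, which gives local uniqueness. We pass to global statements by compactness, by counting, and by playing the complex amplitude of the incident wave against the real displacement of the boundary. Compactness is a familiar way to reduce to finitely many measurements for finite-dimensional unknowns \cite{AS}; our classes of cavities are infinite-dimensional.

The contributions are the following. They hold at every wavenumber.
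\begin{enumerate}
\item Under a priori bounds on the boundary, the far-field patterns of any $N$ distinct plane waves determine the cavity (Theorem \ref{finite}).
\item Within the class of analytic cavities, and without a priori bounds, one far-field pattern leaves at most countably many possibilities, and two generic plane waves leave one (Theorem \ref{two}). For connected cavities, a single generic superposition of two plane waves suffices (Theorem \ref{one}). The exceptional sets depend only on the true cavity, so the same incident field excludes all competitors at once.
\item Within the class of nowhere analytic cavities, one arbitrary plane wave suffices (Theorem \ref{rough}).
\item Phaseless near-field data from two generic point sources determine any cavity. In a disc of radius $R$, any $N>\sqrt3\,\kappa^2R^2/8$ sources suffice, where $\kappa$ is the wavenumber (Theorem \ref{phaseless}).
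\end{enumerate}

Section \ref{S2} formulates the problem. Section \ref{S3} collects the required properties of the total field. The uniqueness theorems are proved in Section \ref{S4}, and Section \ref{S5} describes what remains open.

\section{Problem formulation}\label{S2}

By a \emph{cavity} we mean a nonempty bounded open set $D\subset\R^2$, not necessarily connected, with boundary $\Gamma$ of class $\C^4$ and with connected exterior $\R^2\setminus\overline D$. We call $D$ \emph{analytic} if $\Gamma$ is real analytic. We write $n$ for the outward unit normal, $\Omega$ for the unit circle, and $B_R=\{|x|<R\}$.

Fix $\kappa>0$. An \emph{incident field} is a solution of $\Delta\phi+\kappa^2\phi=0$ in $\R^2$. Let $e_d(x)=\mathrm e^{\ii\kappa d\cdot x}$ for $d\in\Omega$, and let $\mathcal P$ be the space of finite linear combinations of these plane waves. The total field $u=u(\cdot\,;D,\phi)=\phi+u^s$ satisfies
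\begin{equation}\label{bvp}
\Delta^2u-\kappa^4u=0\quad\text{in }\R^2\setminus\overline D,\qquad u=\partial_nu=0\quad\text{on }\Gamma,
\end{equation}
and $u^s$ is radiating. Here $w$ is called radiating if, uniformly as $r=|x|\to\infty$,
\[
r^{1/2}(\partial_rw-\ii\kappa w)\to0,\qquad r^{1/2}(\partial_r\Delta w-\ii\kappa\Delta w)\to0 .
\]

We use the well-posedness of the direct problem \cite{BH} and elliptic regularity \cite[Theorem 2.20]{GGS} in the following form. Let $\overline D\subset B_R$, $m\in\{2,4\}$, $\varphi\in H^m(D)$, and let $f\in L^2$ be supported in $\overline{B_R}$. There is a unique radiating $w$ with $\Delta^2w-\kappa^4w=f$ outside $\overline D$ and $(w,\partial_nw)=(\varphi,\partial_n\varphi)$ on $\Gamma$, and
\begin{equation}\label{wp}
\|w\|_{H^m(B_{R+1}\setminus\overline D)}\le C\big(\|f\|_{L^2}+\|\varphi\|_{H^m(D)}\big).
\end{equation}
By the Sobolev embedding, $u$ is of class $\C^{2,1/2}$ up to $\Gamma$. The boundary conditions give $\partial_n^2u=\Delta u$ on $\Gamma$. We always extend total fields by zero to $D$. The extension has a locally Lipschitz gradient.

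As in \cite{DL}, a solution of $\Delta^2w=\kappa^4w$ is split as $w=w_{\rm H}+w_{\rm M}$, where
\[
w_{\rm H}=-\frac{1}{2\kappa^2}(\Delta w-\kappa^2w),\qquad w_{\rm M}=\frac{1}{2\kappa^2}(\Delta w+\kappa^2w).
\]
Then $\Delta w_{\rm H}=-\kappa^2w_{\rm H}$ and $\Delta w_{\rm M}=\kappa^2w_{\rm M}$. If $w$ is radiating, then $w_{\rm H}$ satisfies the Sommerfeld condition, $w_{\rm M}$ decays exponentially, and
\[
w(x)=\frac{\mathrm e^{\ii\kappa|x|}}{|x|^{1/2}}\,w^\infty(\hat x)+\mathcal O(|x|^{-3/2}),\qquad \hat x=x/|x|,
\]
where $w^\infty$ is the far-field pattern of $w_{\rm H}$. We denote the far-field pattern of $u^s$ by $F_D\phi$. It depends linearly on $\phi$. An entire radiating solution of the Helmholtz equation is zero. By analyticity, it follows that
\begin{equation}\label{nonzero}
\text{if $\phi\ne0$, neither $u_{\rm H}=\phi+u^s_{\rm H}$ nor $u$ vanishes on a disc outside $\overline D$.}
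\end{equation}
The fundamental solutions are
\[
G_{\rm H}(x,z)=\frac{\ii}{4}H_0^{(1)}(\kappa|x-z|),\quad G_{\rm M}(x,z)=\frac1{2\pi}K_0(\kappa|x-z|),\quad G=\frac{G_{\rm M}-G_{\rm H}}{2\kappa^2}.
\]

For two cavities, let $E=E(D_1,D_2)$ be the unbounded component of $\R^2\setminus(\overline D_1\cup\overline D_2)$. We say that $D_k\to D$ if the boundary curves of $D_k$ have regular parametrizations that converge in $\C^4$ to regular parametrizations of those of $D$. Three elementary facts will be used.

\begin{itemize}
\item[(G1)] If $D_1\neq D_2$, then, after relabeling, there is a disc $B$ centered at a point $x^*\in\Gamma_1$ such that $\overline B\cap\overline D_2=\emptyset$ and $B\setminus\overline D_1\subset E$. Otherwise $\partial E\subset\overline D_1\cap\overline D_2$, so that $E$ is open and closed in both exteriors and equals both.

\item[(G2)] If $D_k\to D$, then for large $k$ we have $D_k=\Psi_k(D)$, where the diffeomorphisms $\Psi_k$ equal the identity outside a fixed disc and $\|\Psi_k-\mathrm{id}\|_{\C^4}\to0$. If also $D_k'\to D$, both boundaries are eventually small normal graphs over $\Gamma$. Hence $\R^2\setminus(\overline D_k\cup\overline{D_k'})$ is connected for large $k$, and both the Hausdorff distance $d_{\mathcal H}(\overline D_k,\overline{D_k'})$ and the area of the symmetric difference tend to zero.

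\item[(G3)] Every uncountable family of cavities contains $D_*$ and $D_k\ne D_*$ with $D_k\to D_*$. This holds because the parametrizations lie in a countable union of separable metric spaces.
\end{itemize}

A family $\mathcal K$ of cavities is \emph{precompact} if every sequence in $\mathcal K$ has a subsequence converging to a cavity. For example, let $\mathcal K_M$ consist of the cavities in $B_M$ such that the normal segments of length $1/M$ on both sides of $\Gamma$ are disjoint, and the curvature and its first three arclength derivatives are bounded by $M$. This family is precompact by the Arzel\`a--Ascoli theorem. Every smooth cavity belongs to some $\mathcal K_M$.

\section{Properties of the total field}\label{S3}

We begin with the maximum principle for waves that are invisible at infinity.

\begin{lemma}\label{max}
Let $U$ be a connected open set with bounded complement, and let $w$ be a radiating solution of $\Delta^2w=\kappa^4w$ in $U$ with $w^\infty=0$. Then $w_{\rm H}=0$ in $U$, $w$ tends to zero at infinity, and $|w|$ has no positive local maximum in $U$. The hypothesis $w^\infty=0$ holds whenever $\overline w$ is also radiating.
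\end{lemma}

\begin{proof}
Rellich's lemma \cite[Lemma 2.12]{CK} and analyticity give $w_{\rm H}=0$. Thus $w=w_{\rm M}$ decays, and $\Delta|w|^2=2|\nabla w|^2+2\kappa^2|w|^2>0$ wherever $w\neq0$. If $\overline w$ is radiating, subtracting the two radiation conditions gives $r^{1/2}w\to0$.
\end{proof}

The next lemma describes the dependence of the field on the cavity.

\begin{lemma}\label{cont}
Let $\overline D\subset B_R$. Let $\Psi$ be a diffeomorphism equal to the identity outside $B_R$, with $\eta=\|\Psi-\mathrm{id}\|_{\C^4}$ sufficiently small. Then, for every incident field $\phi$,
\begin{multline*}
\|u(\cdot\,;\Psi(D),\phi)\circ\Psi-u(\cdot\,;D,\phi)\|_{H^4(B_R\setminus\overline D)}+\|F_{\Psi(D)}\phi-F_D\phi\|_{L^2(\Omega)}\\
\le C\eta\|\phi\|_{H^4(B_R)},
\end{multline*}
where $C$ depends only on $D$, $R$ and $\kappa$.
\end{lemma}

\begin{proof}
Put $u=u(\cdot\,;D,\phi)$ and $\tilde u=u(\cdot\,;\Psi(D),\phi)\circ\Psi$. By the chain rule, $(\Delta^2-\kappa^4)\tilde u=P\tilde u$ outside $\overline D$. Here $P$ has order at most four, and its coefficients are bounded by $C\eta$ and vanish outside $B_R$. The difference $\tilde u-u$ is radiating and clamped on $\Gamma$. By \eqref{wp},
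\[
\|\tilde u-u\|_{H^4(B_{R+1}\setminus\overline D)}\le C\eta\big(\|\tilde u-u\|_{H^4(B_R\setminus\overline D)}+\|u\|_{H^4(B_R\setminus\overline D)}\big).
\]
We absorb the first term on the right and apply \eqref{wp} to the second. The far-field estimate follows from Green's representation on $|x|=R+1/2$.
\end{proof}

The following approximation properties are classical; see \cite{Weck}.

\begin{lemma}\label{dense}
\emph{(i)} If $z\in E(D_1,D_2)$, there is a sequence in $\mathcal P$ that converges to $G_{\rm H}(\cdot,z)$ in both $H^4(D_1)$ and $H^4(D_2)$.

\emph{(ii)} The space $\mathcal P$ is dense in $\{\varphi\in H^4(D):\Delta\varphi+\kappa^2\varphi=0\}$.
\end{lemma}

\begin{proof}
A continuous functional on $H^4(D_1)\times H^4(D_2)$ defines a distribution $T\in H^{-4}(\R^2)$ supported in $\overline D_1\cup\overline D_2$. Suppose that $T$ annihilates $\mathcal P$. Then $p=G_{\rm H}*T$ has zero far-field pattern, so it vanishes in $E$. In particular $\langle T,G_{\rm H}(\cdot,z)\rangle=0$, and (i) follows from the Hahn--Banach theorem.

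For (ii), take $D_1=D_2=D$. Then $p\in H^{-2}(\R^2)$ is supported in $\overline D$, so it is the limit in $H^{-2}(\R^2)$ of functions $p_k\in\C_c^\infty(D)$ \cite[Theorem 3.29]{McL}. Since $T=-(\Delta+\kappa^2)p$, we obtain
\[
\langle T,\varphi\rangle=-\lim_{k\to\infty}\int_Dp_k(\Delta+\kappa^2)\varphi\,\mathrm dx=0.\qedhere
\]
\end{proof}

We now construct an incident field for which the bending moment $\Delta u$ has no zero on the boundary.

\begin{lemma}\label{moment}
For every cavity $D$ there is $\phi\in\mathcal P$ such that $\Delta u(\cdot\,;D,\phi)$ vanishes nowhere on $\Gamma$.
\end{lemma}

\begin{proof}
For a solution $\varphi\in H^4(D)$ of the Helmholtz equation, let $w_\varphi$ be the radiating solution with boundary data $-(\varphi,\partial_n\varphi)$. Put $L\varphi=(\Delta w_\varphi-\kappa^2\varphi)|_\Gamma$. By \eqref{wp}, $L$ is continuous with values in $\C(\Gamma)$, and $L\phi=\Delta u|_\Gamma$ for $\phi\in\mathcal P$. By Lemma \ref{dense}(ii), it is enough to find one $\varphi$ with $L\varphi>0$.

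Fix $y_0\in D$ and put $g=G_{\rm M}(\cdot,y_0)>0$. Take $\chi\in\C_c^\infty(\R^2\setminus\{y_0\})$ equal to one near $\Gamma$. Let $p\in H^2_{\rm loc}(\R^2)$ be the radiating solution of
\[
(\Delta+\kappa^2)p=\mathbf 1_{\R^2\setminus D}\,(\Delta+\kappa^2)(\chi g)\quad\text{in }\R^2.
\]
The right-hand side is smooth up to $\Gamma$ from each side. Regularity for transmission problems \cite[Theorem 4.20]{McL} therefore gives $\varphi:=-p|_D\in H^4(D)$. Outside $\overline D$, the function $h=p-\chi g$ is a radiating solution of the Helmholtz equation, and $h+g$ has the same Cauchy data on $\Gamma$ as $-\varphi$. Hence $w_\varphi=h+g$, and
\[
L\varphi=\kappa^2(g-h-\varphi)=2\kappa^2g>0\quad\text{on }\Gamma.\qedhere
\]
\end{proof}

For $u=u(\cdot\,;D,\phi)$, define
\[
\rho(D,\phi)=\inf\big\{\dist(p,D):\ u(p)\neq0,\ \nabla|u|^2(p)=0\big\},
\]
with $\inf\emptyset=\infty$. The last lemma of this section gives two situations in which this distance is positive.

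\begin{lemma}\label{collar}
\emph{(i)} Suppose that $D_k\to D$, that the incident fields $\phi_k$ converge to $\phi$ in $H^4_{\rm loc}(\R^2)$, and that $\Delta u(\cdot\,;D,\phi)$ vanishes nowhere on $\Gamma$. Then $\liminf_k\rho(D_k,\phi_k)>0$.

\emph{(ii)} If $D$ is analytic, then $\rho(D,\phi)>0$ for every incident field $\phi$.
\end{lemma}

\begin{proof}
(i) Put $u_k=u(\cdot\,;D_k,\phi_k)$. By (G2) and Lemma \ref{cont}, for large $k$ the $u_k$ are uniformly bounded in $\C^{2,1/2}$ up to $\Gamma_k$ within a large disc, and $|\Delta u_k|\ge c>0$ on $\Gamma_k$. Write an exterior point as $x_0+yn(x_0)$, where $x_0$ is a nearest point of $\Gamma_k$, and put $a=\Delta u_k(x_0)$. Taylor's formula gives
\[
u_k=\tfrac12ay^2+\mathcal O(y^{5/2}),\qquad \partial_yu_k=ay+\mathcal O(y^{3/2}),
\]
uniformly in $k$ and $x_0$. Thus $\partial_y|u_k|^2=|a|^2y^3+\mathcal O(y^{7/2})$ is positive for $0<y<y_*$, with $y_*$ independent of $k$.

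(ii) A solution of an elliptic Dirichlet problem with analytic boundary, coefficients and data is analytic up to the boundary \cite{MN}. Hence $f=|u|^2$ continues from the exterior to a real analytic function near $\Gamma$, and $f=0$ on $\Gamma$. By the \L ojasiewicz inequality \cite{Loj}, each point of $\Gamma$ has a neighborhood in which $|\nabla f|\ge c|f|^\vartheta$ for some $c,\vartheta>0$. So every critical point of $f$ near the compact set $\Gamma$ is a zero of $f$.
\end{proof}

\section{Uniqueness}\label{S4}

The far-field theorems rest on the following comparison of two cavities that are illuminated by one wave.

\begin{lemma}\label{compare}
Let $D_1\ne D_2$ be cavities such that $\R^2\setminus(\overline D_1\cup\overline D_2)$ is connected. If $F_{D_1}\phi=F_{D_2}\phi$ for an incident field $\phi\neq0$, then
\[
d_{\mathcal H}(\overline D_1,\overline D_2)\ge\min\{\rho(D_1,\phi),\rho(D_2,\phi)\}.
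\]
\end{lemma}

\begin{proof}
Let $u_j=u(\cdot\,;D_j,\phi)$ and $w=u_1-u_2\in\C^1(\R^2)$. One of the cavities contains a disc in the exterior of the other, so $w\not\equiv0$ by \eqref{nonzero}. Lemma \ref{max} applies to $w$ in $\R^2\setminus(\overline D_1\cup\overline D_2)$. Consequently $|w|$ attains a positive maximum over $\R^2$ at a point $p\in\overline D_1\cup\overline D_2$, say $p\in\overline D_2$. There $u_2$ and $\nabla u_2$ vanish. Hence
\[
u_1(p)=w(p)\neq0,\qquad \nabla|u_1|^2(p)=\nabla|w|^2(p)=0,
\]
and $\rho(D_1,\phi)\le\dist(p,D_1)\le d_{\mathcal H}(\overline D_1,\overline D_2)$.
\end{proof}

We also need uniqueness from all plane waves, which is the statement of \cite[Theorem 4.5]{DL}. We give a variant of the singular source argument of Kirsch and Kress \cite{KK}. It covers disconnected cavities and does not require the evanescent parts of the two fields to agree.

\begin{lemma}\label{all}
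If $F_{D_1}\phi=F_{D_2}\phi$ for all $\phi\in\mathcal P$, then $D_1=D_2$.
\end{lemma}

\begin{proof}
Suppose that $D_1\ne D_2$. Take $B$ and $x^*$ from (G1), and let $B'$ be a smaller concentric disc. For $\phi\in\mathcal P$, Lemma \ref{max} gives $u^s_{1,\rm H}=u^s_{2,\rm H}$ in $E$. Extend $u_1^s$ by $-\phi$ to $D_1$, and set $\psi=u_1^s-u^s_{2,\rm H}\in H^2(B)$. Then
\[
\psi=u^s_{1,\rm M}\quad\text{in }B\setminus\overline D_1,\qquad \psi=-\phi-u^s_{2,\rm H}\quad\text{in }B\cap D_1,
\]
so $|\Delta\psi|=\kappa^2|\psi|$ almost everywhere in $B$. Interior $L^p$ estimates give
\[
\|\psi\|_{W^{2,4}(B')}\le C\|\psi\|_{L^4(B)}\le C\|\psi\|_{H^2(B)}.
\]
By \eqref{wp} and interior estimates, $\|u^s_{2,\rm H}\|_{\C^2(\overline B)}\le C\|\phi\|_{H^2(D_2)}$. Using \eqref{wp} for $u_1^s$ as well, we obtain
\[
\|\phi\|_{W^{2,4}(B'\cap D_1)}\le C\big(\|\phi\|_{H^2(D_1)}+\|\phi\|_{H^2(D_2)}\big).
\]
By Lemma \ref{dense}(i), this inequality extends to $\phi=G_{\rm H}(\cdot,x^*+\varepsilon n(x^*))$ for small $\varepsilon>0$. The Hessian of $G_{\rm H}(x,z)$ is comparable to $|x-z|^{-2}$ near the diagonal. So the left side is at least $c\varepsilon^{-3/2}$, while the right side is at most $C\varepsilon^{-1}$. This is impossible as $\varepsilon\to0$.
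\end{proof}

We can now show that finitely many plane waves suffice. No condition is placed on their directions other than that they are distinct.

\begin{theorem}\label{finite}
Let $\mathcal K$ be a precompact family of cavities, for instance $\mathcal K=\mathcal K_M$. There is an integer $N=N(\kappa,\mathcal K)$ with the following property. If $D_1,D_2\in\mathcal K$ and
\[
F_{D_1}e_{d_l}=F_{D_2}e_{d_l},\qquad l=1,\dots,N,
\]
for $N$ distinct directions $d_l\in\Omega$, then $D_1=D_2$.
\end{theorem}

\begin{proof}
Otherwise, for every $k$ there are $D_k\neq D_k'$ in $\mathcal K$ whose far-field patterns agree for $k$ distinct incident angles $\theta_1,\dots,\theta_k\in[0,2\pi)$, which may depend on $k$. Let $V_k$ be the span of these plane waves. After passing to a subsequence, $D_k\to D$ and $D_k'\to D'$.

We claim that every $\phi\in\mathcal P$ is the limit in $H^4_{\rm loc}(\R^2)$ of a sequence $\phi_k\in V_k$. For each $R$, the map
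\[
\theta\mapsto e(\theta)=\exp\big(\ii\kappa(x_1\cos\theta+x_2\sin\theta)\big)\in H^4(B_R)
\]
is entire. Its Lagrange interpolant $p_k(\theta)$ at the nodes $\theta_l$ takes values in $V_k$. For $\theta\in[0,2\pi]$, Hermite's formula gives
\[
e(\theta)-p_k(\theta)=\frac1{2\pi\ii}\int_{|\zeta-\pi|=4\pi}\ \prod_{l=1}^k\frac{\theta-\theta_l}{\zeta-\theta_l}\ \frac{e(\zeta)}{\zeta-\theta}\,\mathrm d\zeta .
\]
Each factor of the product has modulus at most $2/3$, and the claim follows.

For such a sequence, $F_{D_k}\phi_k=F_{D_k'}\phi_k$. Lemma \ref{cont} then yields $F_D\phi=F_{D'}\phi$ for all $\phi\in\mathcal P$. Hence $D=D'$ by Lemma \ref{all}.

Now take $\phi$ from Lemma \ref{moment} and the corresponding $\phi_k\in V_k$, which are nonzero for large $k$. By Lemma \ref{collar}(i), both $\rho(D_k,\phi_k)$ and $\rho(D_k',\phi_k)$ are eventually bounded below by a positive constant. By (G2), $\R^2\setminus(\overline D_k\cup\overline{D'_k})$ is eventually connected and $d_{\mathcal H}(\overline D_k,\overline{D_k'})\to0$. This contradicts Lemma \ref{compare}.
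\end{proof}

Any two cavities form a precompact family, so Theorem \ref{finite} contains Lemma \ref{all}. It also shows that two different cavities share their far-field pattern for only finitely many directions. For analytic cavities this leads to a result without a priori bounds.

\begin{theorem}\label{two}
Let $D$ be an analytic cavity and let $d_1\in\Omega$.

\emph{(i)} At most countably many analytic cavities $D'$ satisfy $F_{D'}e_{d_1}=F_De_{d_1}$.

\emph{(ii)} There is a countable set $Z\subset\Omega$, containing $d_1$, with the following property. If $d_2\notin Z$ and an analytic cavity $D'$ satisfies $F_{D'}e_{d_l}=F_De_{d_l}$ for $l=1,2$, then $D'=D$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the family in (i). By Lemma \ref{collar}(ii), it is the union over $m\in\mathbb N$ of the families
\[
\mathcal F_m=\{D'\in\mathcal F:\rho(D',e_{d_1})\ge1/m\}.
\]
If some $\mathcal F_m$ were uncountable, (G3) would give $D_*$ and $D_k\neq D_*$ in $\mathcal F_m$ with $D_k\to D_*$. By (G2) and Lemma \ref{compare}, $d_{\mathcal H}(\overline D_k,\overline D_*)\ge1/m$ for large $k$, which is false. This proves (i).

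For each $D'\in\mathcal F\setminus\{D\}$, the set $\{d\in\Omega:F_{D'}e_d=F_De_d\}$ is finite by Theorem \ref{finite}. Let $Z$ be the union of these sets and $\{d_1\}$.
\end{proof}

The two experiments can be merged into one. The reason is that a competing cavity would have to follow changes of a complex amplitude, whereas its boundary can only move by real amounts.

\begin{theorem}\label{one}
Let $D$ be a connected analytic cavity, and let $d_1\in\Omega$ and $d_2\in\Omega\setminus Z$ be as in Theorem \ref{two}. Put
\[
\phi_t(x)=\mathrm e^{\ii\kappa d_1\cdot x}+t\,\mathrm e^{\ii\kappa d_2\cdot x},\qquad t\in\mathbb C .
\]
For almost every $t\in\mathbb C$, the only connected analytic cavity $D'$ with $F_{D'}\phi_t=F_D\phi_t$ is $D'=D$.
\end{theorem}

\begin{proof}
Let $T$ be the set of $t$ for which the conclusion fails, and suppose that $T$ has positive outer measure. For each $t\in T$, choose a competitor $D^t\neq D$ and a regular analytic parametrization $\gamma^t$ of its boundary.

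\emph{Step 1: three nearby competitors.}
Let $\{\mathcal U_i\}$ be a countable base of the topology of $\C^\infty(\Omega;\R^2)$, and let $T_i=\{t\in T:\gamma^t\in\mathcal U_i\}$. By the Lebesgue density theorem, applied to a measurable hull, $T_i$ has outer density one at almost all of its points. Hence there is $t_0\in T$ at which every $T_i$ containing $t_0$ has outer density one. For each $k$ and all small $r>0$, such a set $T_i$ meets the discs of radius $r/k$ centered at $t_0+r$ and at $t_0+\ii r$. Letting $\mathcal U_i$ shrink to $\gamma^{t_0}$, we obtain sequences $t_1,t_2\in T\setminus\{t_0\}$, whose index we suppress, such that
\[
\tau_j:=t_j-t_0\to0,\qquad \lambda:=\tau_1/\tau_2\to-\ii,\qquad \gamma^{t_j}\to\gamma^{t_0}\text{ in }\C^\infty .
\]
All constants below are independent of the suppressed index.

Write $D_j=D^{t_j}$ and $u_j=u(\cdot\,;D_j,\phi_{t_j})$ for $j=0,1,2$. The cavity $D_0$ is fixed. Let $(s,y)$ be normal coordinates at $\Gamma_0$, where $s$ is arclength and $y>0$ in the exterior. Then $\Gamma_j=\{y=\delta_j(s)\}$, where $\delta_0=0$ and the real functions $\delta_1,\delta_2$ tend to zero in $\C^\infty$. Put
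\[
\varepsilon=\max_j\|\delta_j\|_\infty,\qquad \eta=\max_j\|\delta_j\|_{\C^4}.
\]
Since the $\delta_j$ are bounded in every $\C^m$, interpolation gives
\begin{equation}\label{interp}
\eta\le C_\beta\,\varepsilon^{1-\beta}\qquad\text{for every }\beta\in(0,1).
\end{equation}
We shall apply Lemma \ref{cont} with $\Psi_j(s,y)=(s,y+\chi(y)\delta_j(s))$, where $\chi$ is a fixed cutoff equal to one near $y=0$. It shows in particular that the $u_j$ are uniformly bounded in $\C^{2,1/2}$ up to $\Gamma_j$ within a large disc.

\emph{Step 2: the amplitudes are controlled by the boundaries.}
We have $(F_D-F_{D_0})\phi_{t_0}=0$. Therefore $(F_D-F_{D_0})e_{d_2}\neq0$, since otherwise $D_0=D$ by Theorem \ref{two}(ii). Moreover,
\[
\tau_j(F_D-F_{D_0})e_{d_2}=F_{D_j}\phi_{t_j}-F_{D_0}\phi_{t_j},\qquad j=1,2.
\]
Lemma \ref{cont} gives $|\tau_j|\le C\eta$, and in particular $\varepsilon>0$. Set
\[
a_j(s)=\partial_y^2u_j(s,\delta_j(s))=\partial_y^2(u_j\circ\Psi_j)(s,0),\qquad a=a_0=\Delta u_0|_{\Gamma_0}.
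\]
By Lemma \ref{cont} and \eqref{interp},
\[
\|a_j-a\|_\infty\le C(\eta+|\tau_j|)\le C\varepsilon^{1/2}.
\]
Taylor's formula at $y=\delta_j(s)$ now yields
\begin{equation}\label{taylor}
u_j(s,\varepsilon)=\mathcal O(\varepsilon^2),\qquad \partial_yu_j(s,\varepsilon)=a(s)\big(\varepsilon-\delta_j(s)\big)+\mathcal O(\varepsilon^{3/2}).
\end{equation}

\emph{Step 3: an evanescent combination.}
The choice of $\lambda$ gives $\phi_{t_1}-\lambda\phi_{t_2}-(1-\lambda)\phi_{t_0}=0$. Hence
\[
W=u_1-\lambda u_2-(1-\lambda)u_0
\]
is a radiating solution outside the curve $y=\varepsilon$. Since $F_{D_j}\phi_{t_j}=F_D\phi_{t_j}$ and $F_D$ is linear, $W^\infty=0$. Lemma \ref{max} and \eqref{taylor} show that $|W|\le C\varepsilon^2$ everywhere outside this curve.

For small $\ell>0$, the $\C^{2,1/2}$ bound gives
\[
2\ell\,\partial_yW(s,\varepsilon)=4W(s,\varepsilon+\ell)-W(s,\varepsilon+2\ell)-3W(s,\varepsilon)+\mathcal O(\ell^{5/2}).
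\]
Taking $\ell=\varepsilon^{4/5}$, we obtain $|\partial_yW(s,\varepsilon)|\le C\varepsilon^{6/5}$. On the other hand, \eqref{taylor} gives
\[
\partial_yW(s,\varepsilon)=-a(\delta_1-\lambda\delta_2)+\mathcal O(\varepsilon^{3/2}).
\]
Because $\delta_1,\delta_2$ are real and $\lambda\to-\ii$, eventually $|\delta_1-\lambda\delta_2|\ge\frac12\max_j|\delta_j|$. We conclude that
\begin{equation}\label{key}
|a(s)|\max_j|\delta_j(s)|\le C\varepsilon^{6/5}\qquad\text{for all }s.
\end{equation}

\emph{Step 4: the contradiction.}
The function $a$ is analytic on the connected curve $\Gamma_0$ by \cite{MN}. It is not identically zero. Indeed, if it were, $u_{0,\rm M}$ would vanish on $\Gamma_0$, and hence everywhere by Lemma \ref{max}. Then $u_0$ would solve the Helmholtz equation with zero Cauchy data, contrary to \eqref{nonzero}. So $a$ has finitely many zeros, of order at most some $q\ge1$, and $\sup_I|a|\ge c|I|^q$ for every short arc $I$.

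Fix $\beta>0$ with $q\beta<1/5$. By \eqref{interp}, $\|\delta_j'\|_\infty\le C\varepsilon^{1-\beta}$. Therefore $\max_j|\delta_j|\ge\varepsilon/2$ on an arc of length $c\varepsilon^\beta$. Then \eqref{key} gives $\varepsilon^{1+q\beta}\le C\varepsilon^{6/5}$, which is impossible as $\varepsilon\to0$.
\end{proof}

At the opposite extreme of regularity, no genericity is needed. The next theorem is a plate analogue of a result in \cite{HNS}. Its proof follows the use of free boundary regularity for nonscattering media in \cite{CV,SS}. We need the following case of a theorem of Kinderlehrer and Nirenberg \cite{KN}. Let a real function $f$ be $\C^2$ up to a $\C^1$ arc, have zero Cauchy data there, and satisfy $\Delta f-\kappa^2f=b$ on one side. If $b$ is analytic and nonzero near a point of the arc, then the arc is analytic near that point.

\begin{theorem}\label{rough}
Let $D_1$ and $D_2$ be cavities whose boundaries contain no analytic arc. If $F_{D_1}e_d=F_{D_2}e_d$ for one $d\in\Omega$, then $D_1=D_2$.
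\end{theorem}

\begin{proof}
Suppose that $D_1\ne D_2$, and take $B$ from (G1). The function $h=u_{2,\rm H}$ is analytic in $B$ and is not identically zero, by \eqref{nonzero}. Lemma \ref{max} gives $u_{1,\rm H}=h$ in $B\setminus\overline D_1$, that is,
\[
\Delta u_1-\kappa^2u_1=-2\kappa^2h\quad\text{in }B\setminus\overline D_1 .
\]
If $h(x)\neq0$ at some $x\in\Gamma_1\cap B$, the theorem just quoted applies to $f=\Re(\overline{h(x)}\,u_1)$. It shows that $\Gamma_1$ is analytic near $x$.

Otherwise, let $m\ge0$ be the largest integer such that all derivatives of $h$ of order at most $m$ vanish on $\Gamma_1\cap B$. The real or imaginary part of some derivative of order $m$ vanishes on $\Gamma_1\cap B$ and has nonzero gradient at one of its points. By the implicit function theorem, $\Gamma_1$ is analytic near that point. Both cases contradict the hypothesis.
\end{proof}

We turn to phaseless near-field data. For $z\notin\overline D_j$, let $v_j(\cdot,z)=G(\cdot,z)+v_j^s(\cdot,z)$ be the total field of a point source, which is radiating and clamped on $\Gamma_j$. Its Helmholtz part is
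\begin{equation}\label{vH}
v_{j,\rm H}(\cdot,z)=-\frac1{2\kappa^2}G_{\rm H}(\cdot,z)+v^s_{j,\rm H}(\cdot,z),
\end{equation}
which is singular at $z$. For one plane wave, phase retrieval was proved in \cite[Theorem 3.1]{CX} from the behavior at infinity. For one point source, the logarithmic term at the source can serve as the reference wave.

\begin{lemma}\label{phase}
Let $z\in E=E(D_1,D_2)$, and let $\Xi\subset E$ be nonempty and open. If $|v_1(\cdot,z)|=|v_2(\cdot,z)|$ on $\Xi$, then $v_1(\cdot,z)=v_2(\cdot,z)$ in $E$.
\end{lemma}

\begin{proof}
By analyticity, $|v_1|^2=|v_2|^2$ in $E\setminus\{z\}$. Put $r=|x-z|$. The series for $H_0^{(1)}$ and $K_0$ show that, near $z$,
\[
v_j=A_j+b\log r,\qquad b=\frac{J_0(\kappa r)-I_0(\kappa r)}{4\pi\kappa^2}.
\]
Here $A_j$ is analytic, and $b$ is real, analytic, and nonzero for $r>0$. Therefore
\[
|A_1|^2-|A_2|^2+2b\,\Re(A_1-A_2)\log r=0 .
\]
Restrict this identity to a ray from $z$. Since $\log r$ is not a quotient of two functions analytic at $r=0$, the coefficient of $\log r$ vanishes. Hence $\Re v_1=\Re v_2$ near $z$, and so throughout $E$.

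It follows that $(\Im v_1-\Im v_2)(\Im v_1+\Im v_2)=0$. By analyticity, either $v_1=v_2$ or $v_1=\overline{v_2}$ in $E$. In the second case, Lemma \ref{max} gives $v_{1,\rm H}=0$ in $E\setminus\{z\}$, contrary to \eqref{vH}.
\end{proof}

Once the full near field is known, we can count eigenfunctions as in \cite{CS,Gin} and argue locally as in \cite{SU}.

\begin{theorem}\label{phaseless}
Let $\Xi\subset\R^2$ be nonempty and open. Consider cavities $D_1,D_2$ and distinct points $z_1,\dots,z_N$ such that $\Xi\cup\{z_1,\dots,z_N\}\subset E(D_1,D_2)$ and
\begin{equation}\label{data}
|v_1(x,z_l)|=|v_2(x,z_l)|,\qquad x\in\Xi,\quad l=1,\dots,N .
\end{equation}

\emph{(i)} If $D_1$ and $D_2$ lie in a disc of radius $R$ and $N>\sqrt3\,\kappa^2R^2/8$, then $D_1=D_2$. In particular, one source suffices if $\kappa R\le2.14$.

\emph{(ii)} There is a countable set $Y\subset\R^2$, depending only on $\kappa$, $D_1$, $\Xi$ and $z_1$, such that if $N=2$ and $z_2\notin Y$, then $D_1=D_2$.
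\end{theorem}

\begin{proof}
Suppose that $D_1\neq D_2$, and label the cavities as in (G1). The bounded open set $O=\R^2\setminus(\overline E\cup\overline D_2)$ contains $B\cap D_1$, so it is not empty. We claim that
\begin{equation}\label{count}
N\le\frac{\sqrt3}{8\pi}\,\kappa^2|O| .
\end{equation}

By Lemma \ref{phase}, $v_1(\cdot,z_l)=v_2(\cdot,z_l)$ in $E$. Since $\partial O\subset\partial E\cup\Gamma_2$ and $\partial E\subset\Gamma_1\cup\Gamma_2$, the function $v=v_2(\cdot,z_l)$ vanishes on $\partial O$ together with its gradient. The gradient is Lipschitz near $\overline O$, so
\[
|v|\le C\dist(\cdot,\partial O)^2,\qquad |\nabla v|\le C\dist(\cdot,\partial O)\qquad\text{in }O.
\]
Choose $\chi_\varepsilon\in\C_c^\infty(O)$ equal to one where $\dist(\cdot,\partial O)>\varepsilon$, with $|\nabla^m\chi_\varepsilon|\le C\varepsilon^{-m}$ for $m\le2$. Then
\[
\|(1-\chi_\varepsilon)v\|_{H^2(O)}^2\le C\,|\{x\in O:\dist(x,\partial O)\le\varepsilon\}|\to0 .
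\]
Thus the $2N$ real and imaginary parts of the $v_2(\cdot,z_l)$ belong to $H_0^2(O)$ and solve $\Delta^2f=\kappa^4f$ in $O$.

These functions are linearly independent. Indeed, let $V=\sum_lc_lv_2(\cdot,z_l)$ with $c_l\in\mathbb C$, and suppose that $\Re V=0$ in $O$. By analyticity, $\overline V=-V$ outside $\overline D_2\cup\{z_1,\dots,z_N\}$. Lemma \ref{max} gives $V_{\rm H}=0$ there, and \eqref{vH} forces all $c_l=0$.

We now apply the argument of Li and Yau, adapted to plates in \cite{LP}. Let $f_1,\dots,f_{2N}$ be an $L^2(O)$-orthonormal basis of the span, extended by zero. Put $\sigma=\sum_j|\hat f_j|^2$, with the unitary Fourier transform. Bessel's inequality and Plancherel's theorem give
\[
0\le\sigma\le\frac{|O|}{4\pi^2},\qquad\int_{\R^2}\sigma\,\mathrm d\xi=2N,\qquad\int_{\R^2}|\xi|^4\sigma\,\mathrm d\xi=2N\kappa^4 .
\]
Under the first two constraints, the last integral is smallest when $\sigma$ equals its upper bound on the disc $|\xi|^2<8\pi N/|O|$ and vanishes elsewhere. Hence $\kappa^4\ge\frac13(8\pi N/|O|)^2$, which is \eqref{count}. Part (i) follows because $O$ lies in the given disc.

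For (ii), let $\mathcal F$ be the family of all cavities $D_2$ that satisfy the hypotheses for the single source $z_1$. Suppose that $\mathcal F$ is uncountable. By (G3), it contains $D_*$ and $D_k'\neq D_*$ with $D_k'\to D_*$. By (G2), for large $k$ the set $E(D_k',D_*)$ is the whole complement of $\overline{D_k'}\cup\overline D_*$, so it contains $\Xi$ and $z_1$. The pair $D_k',D_*$ then satisfies \eqref{data} with $N=1$, while the corresponding set $O$ has area tending to zero. This contradicts \eqref{count}, so $\mathcal F$ is countable.

For each $D_2\in\mathcal F\setminus\{D_1\}$, part (i) shows that only finitely many $z\in E(D_1,D_2)$ satisfy $|v_1(\cdot,z)|=|v_2(\cdot,z)|$ on $\Xi$. Let $Y$ be the union of these finite sets.
\end{proof}

\section{Conclusion}\label{S5}

We have shown that a clamped cavity is determined at a fixed wavenumber by finitely many incident waves. For far-field data, the number depends only on the wavenumber and on a priori bounds for the boundary. It drops to one generic incident wave within the class of connected analytic cavities, and to one arbitrary plane wave within the class of nowhere analytic cavities. For phaseless near-field data, two generic point sources suffice, without superposition and without a bound on the size.

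Several questions remain open. The integer $N$ in Theorem \ref{finite} comes from compactness and is not explicit. Theorems \ref{two} and \ref{one} compare analytic cavities only. Their proofs use analyticity to control the field near the zeros of $\Delta u$ on the boundary, and we do not know whether they hold among all smooth cavities. We also do not settle whether one prescribed plane wave determines every cavity, which is the plate version of Schiffer's problem. Finally, Lemma \ref{compare} relies on the vanishing of both $u$ and $\nabla u$ on the boundary, so other boundary conditions require a different argument.

\end{document}
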